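\documentclass[10pt]{extarticle}
\usepackage[left=0.8in,right=0.8in,top=0.8in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\U}{\mathbf u}
\newcommand{\V}{\mathbf v}
\newcommand{\W}{\mathbf w}
\newcommand{\h}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\pp}{\mathbf p}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title{Avoiding infinite sets in Minkowski spaces with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every norm in the plane and every infinite $\M\subset\R^2$, three colours suffice to avoid monochromatic isometric copies of $\M$. If the unit circle has finitely many sides, we determine exactly when two colours always suffice. In $\R^n$, we show that $n+1$ colours suffice for every polygonal, and more generally every semialgebraic, norm. This confirms a conjecture of Frankl, Geh\'er, Sagdeev and T\'oth. Finally, $n^{o(1)}$ colours suffice for every strictly convex norm, and $40$ colours suffice for every norm close enough to the Euclidean one. The last statement disproves another of their conjectures.
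\end{abstract}

\section{Introduction}\label{sec1}

Nelson's problem asks how many colours the Euclidean plane needs if points at distance one must be coloured differently. Seven colours are enough, de Grey~\cite{deGrey} proved that four are not, and a recent preprint~\cite{five} also excludes five. We study the version in which the norm is arbitrary and the forbidden configuration is infinite.

Let $N$ be a norm on $\R^n$. A \emph{copy} of $\M\subset\R^n$ is its image under a map that preserves $N$-distances. We write $\chi(\R^n,N,\M)$ for the least number of colours in a colouring of $\R^n$ without a monochromatic copy of $\M$, and put
\[
\chi_\infty(N)=\max\{\chi(\R^n,N,\M):\M\subset\R^n\text{ is infinite}\}.
\]
The norm is \emph{polygonal} if its unit ball is a polytope, \emph{semialgebraic} if its unit ball is a semialgebraic set, and \emph{strictly convex} if its unit sphere contains no segment.

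Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite[Theorem~19]{EGMRSS2} proved that $\chi_\infty(\ell_2)=2$ in every dimension, whereas Frankl, Kupavskii and Sagdeev~\cite[Section~2.3]{FKS} found that $\chi_\infty(\ell_\infty)=n+1$. In the plane, Frankl, Geh\'er, Sagdeev and T\'oth~\cite{FGST} showed that $\chi_\infty(\ell_p)=2$ for $1<p<\infty$, and that $\chi_\infty(N)\ge3$ for every polygonal $N$. For polygonal norms with $2m$ facets, they noted the upper bound $m+1$. The other general upper bounds come from forbidding a single distance: $7$ in the plane~\cite{Chil}, $(4+o(1))^n$ in $\R^n$~\cite{Kup}, and $2n$ for a comeagre set of norms~\cite{ABD}.

Our first result is the optimal upper bound in the plane.

\begin{Theorem}\label{th_plane}
For every norm $N$ on $\R^2$, we have $\chi_\infty(N)\le3$. In particular, $\chi_\infty(N)=3$ for every polygonal norm in the plane.
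\end{Theorem}

A \emph{side} of a planar norm is a maximal non-degenerate segment of its unit circle. Let $\Gamma(N)$ be the directed graph whose vertices are the pairs $\pm F$ of opposite sides, with an arc from $\pm F$ to $\pm F'$ if the line through the origin parallel to $F$ meets $F'$.

\begin{Theorem}\label{th_mixed}
Let $N$ be a norm on $\R^2$ with finitely many sides. Then $\chi_\infty(N)=3$ if $\Gamma(N)$ has a directed cycle, and $\chi_\infty(N)=2$ otherwise.
\end{Theorem}

This explains both cases treated in~\cite{FGST}: for $\ell_p$ the graph is empty, and for a polygon every vertex has an outgoing arc. The case of a cycle of length two is \cite[Theorem~7]{FGST}, where the remaining `mixed' norms were left open. Our main contribution to Theorem~\ref{th_mixed} is the two-colouring in the acyclic case.

In higher dimension, two conjectures were put forward in~\cite[Section~4]{FGST}: that every polygonal norm on $\R^n$ satisfies $\chi_\infty(N)\le n+1$, and that every such norm satisfies $\chi_\infty(N)\ge n+1$. The first is true in greater generality.

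\begin{Theorem}\label{th_semi}
For every semialgebraic norm $N$ on $\R^n$, we have $\chi_\infty(N)\le n+1$.
\end{Theorem}

The $\ell_\infty$-norm shows that this is tight for all $n$. The second conjecture is false, and the method that disproves it also replaces the exponential bound for strictly convex norms by a subpolynomial one. We equip the set of norms on $\R^n$ with the topology of uniform convergence on bounded sets.

\begin{Theorem}\label{th_strict}
\textup{(a)} For every $k\in\N$ there is a constant $C_k$ such that for all $n\ge2$,
\[
\chi_\infty(N)\le\exp\big(C_k(\log n)^{1/k}\big)
\]
holds on an open dense set of norms on $\R^n$ that contains every strictly convex norm.

\textup{(b)} For every $n$, all norms on $\R^n$ sufficiently close to the Euclidean one satisfy $\chi_\infty(N)\le40$.
\end{Theorem}

Polygonal norms are dense, so the second conjecture fails for every $n\ge40$. For large $n$, it fails on a dense set of polygonal norms.

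\vspace{2mm}
\noindent{\bf Paper outline.} We prove Theorem~\ref{th_semi} in Section~\ref{sec2}, and use its method in Section~\ref{sec3}, which contains the proofs of Theorems~\ref{th_plane} and~\ref{th_mixed}. Theorem~\ref{th_strict} is proved in Section~\ref{sec4}. Section~\ref{sec5} describes what remains open.

\section{Semialgebraic norms -- Proof of Theorem~\ref{th_semi}}\label{sec2}

\subsection{Notation and preliminaries}\label{sec21}

Throughout, $\|\cdot\|$ is the norm $N$ and $|\cdot|$ is the Euclidean norm. A \emph{unit} vector has $N$-norm $1$, and a \emph{unit} functional has dual norm $1$.

If $\M$ is unbounded, then $\chi(\R^n,N,\M)=2$ for every norm by~\cite[Proposition~1]{FGST}. A colouring that avoids a subset of $\M$ also avoids $\M$. Hence, in all proofs of upper bounds we may assume that $\M$ is a sequence $\x_1,\x_2,\dots$ converging to a point $\x$, with $r_i=\|\x_i-\x\|$ strictly decreasing, and we may pass to subsequences freely. A copy of $\M$ is then a Cauchy sequence $\z_1,\z_2,\dots$, and its limit $\y$ satisfies $\|\z_i-\y\|=r_i$. We call $\M$ a \emph{baton} if $\|\x_i-\x_j\|=r_i-r_j$ for all $i<j$.

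\begin{Lemma}\label{lem_baton}
For every copy of a baton, there is a unit functional $f$ such that $f(\z_i-\y)=r_i$ for all $i$.
\end{Lemma}
\begin{proof}
Choose a unit functional with $f(\z_1-\y)=r_1$. Then $r_1=f(\z_1-\z_i)+f(\z_i-\y)\le(r_1-r_i)+r_i$, so both terms attain their upper bounds.
\end{proof}

Let $K\subset\R$ be a countable real closed field. We say that a set or a function is \emph{$K$-semialgebraic} if it is semialgebraic and defined over $K$. We need the fibre dimension formula, see~\cite[Chapter~4]{vdD}. If $S\subset\R^\ell\times\R^n$ is $K$-semialgebraic and $e\ge0$, then the set $S(e)\subset\R^\ell$ of points over which the fibre of $S$ has dimension $e$ is $K$-semialgebraic, and the part of $S$ above $S(e)$ has dimension $\dim S(e)+e$. In particular, a semialgebraic function on a set of dimension at most $e$ has only finitely many level sets of dimension $e$. A set of negative dimension is empty.

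Fix a transcendence basis of $\R$ over $K$, and call a tuple \emph{generic} if its entries are distinct elements of this basis. A $K$-semialgebraic subset of $\R^\ell$ of dimension less than $\ell$ contains no generic tuple, since a non-zero polynomial over $K$ vanishes on it. Moreover, every point of $\R^d$ equals $g(\bb)$ for some $\ell\ge1$, some generic $\bb\in\R^\ell$, and some $K$-semialgebraic $g:\R^\ell\to\R^d$. Indeed, each of its coordinates is, for some $j$, the $j$-th real root of a non-zero polynomial with coefficients in $K[\bb]$. There are only countably many such maps $g$.

\subsection{Proof of Theorem~\ref{th_semi}}

In~\cite{FKS}, the bound for $\ell_\infty$ is obtained by making each colour class miss many coordinate hyperplanes. We follow the same plan with level sets in place of hyperplanes. Transcendence bases are a standard tool for colourings that avoid algebraic configurations, see Schmerl~\cite{Schmerl}.

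\begin{Theorem}\label{th_level}
Let $h:\R^d\times\R^n\to\R$ be semialgebraic and $D\subset\R$ be infinite. Then $\R^n$ has a colouring with $n+1$ colours such that for every $\pp\in\R^d$ and every colour $c$, there is $\delta\in D$ for which the level set $\{\z:h(\pp,\z)=\delta\}$ has no point of colour $c$.
\end{Theorem}
\begin{proof}
We may assume that $D$ is countable, and choose $K\supset D$ so that $h$ is $K$-semialgebraic. Let $(g_s,c_s)$, $s\in\N$, list all pairs consisting of a map $g$ as above and a colour. We choose $\delta_s\in D$ recursively so that the sets $W_s(\bb)=\{\z:h(g_s(\bb),\z)=\delta_s\}$ satisfy
\begin{equation}\label{eq_dim}
\dim\big(W_{s_1}(\bb_1)\cap\dots\cap W_{s_j}(\bb_j)\big)\le n-j
\end{equation}
for all $j\le n+1$, all $s_1<\dots<s_j$, and all generic $\bb_1,\dots,\bb_j$.

Suppose that $\delta_1,\dots,\delta_{s-1}$ have been chosen. Fix $0\le j\le n$, indices $s_1<\dots<s_j<s$, and a pattern of equalities between the entries of $\bb_1,\dots,\bb_j$ and of an argument $\bb$ of $g_s$. There are finitely many such choices, so it is enough to show that each of them excludes only finitely many values of $\delta_s$.

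Express these $j+1$ tuples through the tuple $\beta\in\R^\ell$ of their distinct entries. Generic tuples with the given pattern correspond to generic $\beta$. For any $\beta\in\R^\ell$, let $Z_\beta$ be the intersection in~\eqref{eq_dim}, where $Z_\beta=\R^n$ if $j=0$. The set
\[
Z=\{(\beta,\z):\z\in Z_\beta,\ \dim Z_\beta\le n-j\}
\]
is $K$-semialgebraic and has dimension at most $\ell+n-j$. So, for all but finitely many $\delta\in D$, the subset of $Z$ on which $h(g_s(\bb),\z)=\delta$ has dimension less than $\ell+n-j$. For such $\delta$, the points $\beta$ over which this subset has a fibre of dimension $n-j$ form a $K$-semialgebraic set of dimension less than $\ell$. None of them is generic. Since $\dim Z_\beta\le n-j$ for generic $\beta$ by induction, the choice $\delta_s=\delta$ gives $\dim(Z_\beta\cap W_s(\bb))\le n-j-1$ for all generic $\beta$. This completes the recursion.

Let $W_s$ be the union of $W_s(\bb)$ over generic $\bb$. By~\eqref{eq_dim} with $j=n+1$, each point lies in $W_s$ for at most $n$ values of $s$. Give it a colour that differs from $c_s$ for all these $s$. If $\pp=g(\bb)$ with $\bb$ generic and $(g,c)=(g_s,c_s)$, then $W_s(\bb)$ is the required level set.
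\end{proof}

Apply Theorem~\ref{th_level} with $h(\pp,\z)=\|\z-\pp\|$ and $D=\{r_1,r_2,\dots\}$. Taking $\pp$ to be the limit of a copy of $\M$, we see that for each colour $c$, some point of the copy is not coloured $c$. This proves Theorem~\ref{th_semi}. \qed

\vspace{2mm}
We can also let $h(\pp,\cdot)$ run over all affine functions on $\R^n$. Together with Lemma~\ref{lem_baton}, this gives a bound that needs no assumption on the norm.

\begin{Corollary}\label{cor_baton}
If $\M$ is a baton, then $\chi(\R^n,N,\M)\le n+1$ for every norm $N$.
\end{Corollary}

\section{Minkowski planes -- Proofs of Theorems~\ref{th_plane} and~\ref{th_mixed}}\label{sec3}

\subsection{Proof of Theorem~\ref{th_plane}}

As in~\cite{EGMRSS2,FGST}, we use the following result. Its derivation from~\cite[Theorem~8.b]{EH} is given in~\cite[Section~2.1]{FGST}.

\begin{Theorem}[Erd\H os--Hajnal]\label{th_EH}
Let $k\in\N$, and consider a family of infinite subsets of a set $V$, any two of which share fewer than $k$ points. Then there is a map $V\to\N$ that takes every value on every member of the family.
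\end{Theorem}

Theorem~\ref{th_plane} is immediate from Corollary~\ref{cor_baton} and the next lemma.

\begin{Lemma}\label{lem_rigid}
Let $N$ be a norm on $\R^2$. If no subsequence of $\M$ is a baton, then $\chi(\R^2,N,\M)=2$.
\end{Lemma}
\begin{proof}
For $i<j$, put $\Delta_{ij}=\|\x_i-\x_j\|-r_i+r_j\ge0$. By Ramsey's theorem, we may assume that all $\Delta_{ij}$ are positive. Passing to a further subsequence, we assume that
\[
r_{j+1}\le r_j/10\ \text{ for all }j,\qquad \Delta_{ij}>100r_{j+1}\ \text{ for all }i<j.
\]
We claim that two copies $(\z_i)$ and $(\z_i')$ with ten common points satisfy $\z_l=\z_l'$ for all large $l$.

Let the common points have indices $a_1<\dots<a_{10}$ in the first copy and $a_1',\dots,a_{10}'$ in the second. For $i<j$ we have $0.9r_i\le\|\x_i-\x_j\|\le1.1r_i$, so a distance determines the smaller of the two indices. Thus $\min(a_s',a_{s+1}')=a_s$ for $s\le9$. For $s\le8$, this gives $a_{s+1}'\ge a_{s+1}>a_s$, and hence $a_s'=a_s$.

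Put $e=a_8$, and suppose that $\V=\z_l'-\z_l\ne\mathbf0$ for some $l>e$. Let $f$ be a unit functional that vanishes on $\V$, and let $\y$ be the limit of the first copy. For $i\in\{a_1,\dots,a_7\}$, the convex function $t\mapsto\|\z_i-\z_l-t\V\|$ takes equal values at $0$ and $1$. So it attains its minimum over $\R$, which is $|f(\z_i-\z_l)|$, at some $t_i\in[0,1]$. Both $\z_l$ and $\z_l'$ are within $1.1r_e$ of $\z_e$. Therefore, the vector $\W_i=\z_i-\z_l-t_i\V$ satisfies
\[
\|\W_i\|=|f(\W_i)|,\qquad\|\W_i-(\z_i-\y)\|\le3r_e.
\]
Changing the sign of $f$ if necessary, we find a set $I$ of four of these indices on which $\|\W_i\|=f(\W_i)$. The cone $\{\W:\|\W\|=f(\W)\}$ is generated by two unit vectors $\U,\U'$, possibly equal. For $i\in I$, write $\W_i=\alpha_i\U+\alpha_i'\U'$ with $\alpha_i,\alpha_i'\ge0$, so that $\|\W_i\|=\alpha_i+\alpha_i'$. For $i<j$ in $I$, with $t^+=\max(t,0)$, we obtain
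\begin{equation}\label{eq_defect}
\Delta_{ij}\le\|\W_i-\W_j\|-\|\W_i\|+\|\W_j\|+12r_e\le2(\alpha_j-\alpha_i)^++2(\alpha_j'-\alpha_i')^++12r_e.
\end{equation}
Let $k=\max I$. For each of the other three $i\in I$ we have $\Delta_{ik}>100r_e$, so $\alpha_i<\alpha_k$ or $\alpha_i'<\alpha_k'$. By symmetry, we may assume that two of them, $i<j$, satisfy $\alpha_i',\alpha_j'<\alpha_k'\le2r_k$. Then $\alpha_i\ge r_i-3r_k>r_j+r_k\ge\alpha_j$, and~\eqref{eq_defect} gives $\Delta_{ij}\le4r_k+12r_e<6r_{j+1}$. This contradiction proves the claim.

Call two copies equivalent if they agree at all large indices, and choose one copy from each class. By the claim, Theorem~\ref{th_EH} applies to the chosen copies. Colour the plane by the parity of the resulting map. Each chosen copy has infinitely many points of both colours, and hence so does every copy.
\end{proof}

\subsection{Two lemmas for batons}

The first lemma provides regions that will receive a prescribed colour.

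\begin{Lemma}\label{lem_walls}
Let $G_1,\dots,G_s\subset\R^2$ be compact sets, and let $g_1,\dots,g_s$ be linear functionals such that $g_a=1$ on $G_a$ and $0\notin g_a(G_b)$ for all $a<b$. If all ratios $r_{i+1}/r_i$ are sufficiently small, then there are a finite set $J\subset\N$ and pairwise disjoint sets $W_1,\dots,W_s\subset\R^2$ with the following property. For every $\y\in\R^2$ and every $b$, the inclusion $\y+r_iG_b\subset W_b$ holds for at least two $i\in J$.
\end{Lemma}
\begin{proof}
Choose $0<\kappa<1$ such that $\kappa\le|g_a|\le1/\kappa$ on $G_b$ for all $a<b$. Put $\eta=\kappa^2/32$ and $Q=\lceil2/\eta\rceil$, and assume that $r_{i+1}\le\eta r_i/2$ for all $i$. Let $J$ consist of consecutive blocks of integers $J_1<\dots<J_s$ such that $|J_a|=(s+1)Q^{|L_a|}$, where $L_a=J_{a+1}\cup\dots\cup J_s$. These sizes are determined backwards from $a=s$.

Fix $a$. Assign to each $i\in J_a$ a point $\theta^i$ of the grid $(Q^{-1}\Z/\Z)^{L_a}$, using every grid point $s+1$ times. For each $j\in L_a$, choose $\omega_j\in[\kappa/(8r_j),\kappa/(4r_j)]$ so that $\omega_jr_i$ is within $\eta/2$ of $\theta_j^i$ modulo $1$ for all $i\in J_a$. To do this, go through $J_a$ in decreasing order. The initial interval has length at least $2/r_i$, and any interval of this length has a subinterval of length $\eta/r_i\ge2/r_{i-1}$ on which the condition for $i$ holds. Define
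\[
A_a=\{t\in\R:\operatorname{dist}(\omega_jt,\Z)\le\eta\text{ for all }j\in L_a\}.
\]
By the choice of the $\omega_j$, for every $t\in\R$ there are at least $s+1$ indices $i\in J_a$ with $t+r_i\in A_a$.

On the other hand, for $b>a$ and any $\y$, the set $g_a(\y+r_jG_b)$ meets $A_a$ for at most one $j\in L_a$. Indeed, suppose that this happens for $j<j'$. Then two points of $A_a$ differ by $r_j\xi-r_{j'}\xi'$, where $\kappa\le|\xi|,|\xi'|\le1/\kappa$. The absolute value of this difference lies in $(\kappa r_j/2,2r_j/\kappa]$. Multiplying it by $\omega_j$ gives a number in $(2\eta,1/2]$, contrary to the definition of $A_a$.

Now put $W_b=g_b^{-1}(A_b)\setminus\bigcup_{a<b}g_a^{-1}(A_a)$. Since $g_b$ equals $g_b(\y)+r_i$ on $\y+r_iG_b$, at least $s+1$ indices $i\in J_b$ satisfy $\y+r_iG_b\subset g_b^{-1}(A_b)$. Each $a<b$ rules out at most one of them, so at least two remain.
\end{proof}

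The second lemma deals with collinear copies at little cost to these regions. It uses the classical device of summing the squares of the coordinates in a Hamel basis.

\begin{Lemma}\label{lem_points}
Let $f_1,\dots,f_t$ be linear functionals on $\R^2$, and let $U\subset\R^2\setminus\{\mathbf0\}$ and $J\subset\N$ be finite. Then there are disjoint sets $P_1,P_2\subset\R^2$ such that
\begin{enumerate}
\item[\textup{(i)}] both of them meet $\{\y+r_i\U:i\in\N\}$ whenever $\U\ne\mathbf0$ and $f_a(\U)\ne0$ for all $a$;
\item[\textup{(ii)}] for distinct $i,j\in J$, no $\z,\z'\in P_1\cup P_2$ satisfy $\z-\z'\in(r_i-r_j)U$, or $f_a(\z-\z')=r_i-r_j$ for some $a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $K\subset\R$ be a countable field containing all $r_i$ and the coordinates of all vectors of $U$. Fix a basis $\{1\}\cup\{e_\beta\}$ of $\R$ as a vector space over $K$. For $d\in\{1,2\}$ and $\W\in\R^d$, write $\W=\W_0+\sum_\beta e_\beta\W_\beta$ with coefficients in $K^d$, and put $\tau(\W)=(\W_0,\sum_\beta|\W_\beta|^2)$. Adding $\V\in K^d$ to $\W$ adds $(\V,0)$ to $\tau(\W)$. For any non-zero $\V\in\R^d$, the coordinates of $\tau(\W+r_i\V)$ are polynomials in $r_i$ over $K$ of degree at most two, not all constant. Hence the sequence $i\mapsto\tau(\W+r_i\V)$ takes each value at most twice, and there are only countably many such sequences.

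Let $\Phi=\{\mathrm{id},f_1,\dots,f_t\}$. Let $D_{\mathrm{id}}$ consist of $\mathbf0$ and the vectors $(r_i-r_j)\U$ with $i,j\in J$ and $\U\in U$. Let $D_{f_a}$ consist of $0$ and the numbers $r_i-r_j$ with $i,j\in J$. The \emph{signature} of a pair $(\y,\U)$ as in~(i) is the list of sequences $i\mapsto\tau(\phi(\y+r_i\U))$, $\phi\in\Phi$.

Go through the countably many pairs consisting of a signature and a colour $c\in\{1,2\}$. At each step, choose an index $i$ such that for every $\phi$, the $i$-th term of the corresponding sequence does not differ by an element of $D_\phi\times\{0\}$ from any term chosen for $\phi$ earlier. This excludes only finitely many indices. Add to $P_c$ the points $\y+r_i\U$ for all $(\y,\U)$ with the current signature. Then (i) holds.

Suppose that $\z$ and $\z'$ are added at some steps, and $\phi(\z)-\phi(\z')=\V\in D_\phi$. Then $\tau(\phi(\z))-\tau(\phi(\z'))=(\V,0)$, so the two steps are the same. This forces $\tau(\phi(\z))=\tau(\phi(\z'))$, and so $\V=0$. We obtain (ii), and the case $\z=\z'$ shows that $P_1$ and $P_2$ are disjoint.
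\end{proof}

\subsection{Proof of Theorem~\ref{th_mixed}}

Suppose first that $\Gamma(N)$ is acyclic. By Lemma~\ref{lem_rigid}, we may assume that $\M$ is a baton. Number the pairs of sides $\pm F_1,\dots,\pm F_t$ so that every arc goes from a larger index to a smaller one, and let $f_a$ be the functional equal to $1$ on $F_a$. Then $\ker f_a$ misses $\pm F_b$ whenever $a\le b$. In particular, $\ker f_1$ misses every side. Let $U$ be the finite set of unit vectors parallel to a side. A small perturbation of $f_1$ is a functional $f_0$ whose kernel misses $U$ and every side.

Form a list of sets and functionals as follows. Begin with the singletons $\{\U\}$, $\U\in U$, with the functionals $f_0/f_0(\U)$. Continue with $F_1,-F_1,\dots,F_t,-F_t$, with the functionals $f_1,-f_1,\dots,f_t,-f_t$. Then replace each entry by two consecutive identical entries, one marked red and the other blue. (If $t=0$, the list is empty and we take $J=\varnothing$.) This list satisfies the assumptions of Lemma~\ref{lem_walls}. After passing to a subsequence of $\M$, we obtain $J$ and $W_1,\dots,W_s$, and then $P_1,P_2$ from Lemma~\ref{lem_points}. Colour $P_1$ red and $P_2$ blue. Give the other points of each $W_b$ the colour that marks the $b$-th entry, and colour the rest of the plane arbitrarily.

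Consider a copy of $\M$. By Lemma~\ref{lem_baton}, the unit vectors $(\z_i-\y)/r_i$ lie on one supporting line of the unit disc. So they all lie in one side, or they all equal one vector $\U$. If they equal $\U\notin U$, then the copy meets both $P_1$ and $P_2$. In all other cases, there is a set $G$ on our list with $\z_i\in\y+r_iG$ for all $i$. By Lemma~\ref{lem_points}(ii), at most one of the sets $\y+r_iG$, $i\in J$, meets $P_1\cup P_2$. Applying Lemma~\ref{lem_walls} to the two entries for $G$, we find that one of these sets is entirely red and another is entirely blue. Thus no copy is monochromatic.

Now suppose that the sides $F_1,\dots,F_\ell$ form a directed cycle, with indices taken modulo $\ell$. By Theorem~\ref{th_plane}, it remains to show that $\chi_\infty(N)\ge3$. We adapt the argument of~\cite[Section~3]{FGST}. Let $\lambda$ be the least $N$-length of these sides, and let $q>0$ be small. An \emph{$s$-tail of type $a$} is a sequence $(\z_i)_{i\ge s}$ with $\z_i-\z_{i+1}\in q^iF_a$ for all $i\ge s$. The norm is linear on the cone over $F_a$, so every $0$-tail is a copy of $\{0,1,1+q,1+q+q^2,\dots\}$. Assume that some red-blue colouring has no monochromatic $0$-tail.

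There is a blue segment parallel to $F_1$, since otherwise we could build a red $0$-tail of type $1$ point by point. Some vector of $F_2$ is parallel to this segment, so the segment contains an $s$-tail of type $2$ for large $s$. Take the least $s\ge1$ for which there is a monochromatic $s$-tail of any type, and rescale the colouring so that $s=1$. Then the following holds.
\begin{center}
$(*)$\quad If a monochromatic $1$-tail of type $a$ starts at $\z$, then all of $\z+F_a$ has the other colour.
\end{center}
A $1$-tail stays within distance $\varepsilon=q/(1-q)$ of its starting point. By $(*)$, there is a monochromatic translate of some $F_a$. Every point of a subsegment of length $\lambda-\varepsilon$ starts a $1$-tail of type $a+1$ inside this translate. Applying $(*)$ to all these points gives a monochromatic parallelogram with sides parallel to $F_a$ and $F_{a+1}$, of lengths at least $\lambda-\varepsilon$.

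Given any monochromatic parallelogram with these side directions, we can shorten its sides by $C\varepsilon$, where $C$ depends only on $N$, to get a parallelogram $\Pi$ whose $\varepsilon$-neighbourhood is monochromatic. By $(*)$, each of $\Pi+F_a$ and $\Pi+F_{a+1}$ is then monochromatic. If we use these two operations alternately, both side lengths grow by at least $\lambda-2C\varepsilon$ every two steps. So, for small $q$, there are monochromatic parallelograms with both sides arbitrarily long. One of them contains a $0$-tail, a contradiction. \qed

\section{Strictly convex norms and their neighbours -- Proof of Theorem~\ref{th_strict}}\label{sec4}

We start from the idea of Erd\H os et al.~\cite{EGMRSS1} that collinear triples can be avoided by colouring $\z$ according to $|\z|^2$. There are two obstacles. Our copies are only approximately collinear, and the unbounded gradient of $|\z|^2$ magnifies the errors. In addition, the Euclidean lengths of unit vectors may differ by a factor of $\sqrt n$. Lemmas~\ref{lem_psi} and~\ref{lem_stair} overcome these obstacles in turn.

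\subsection{Notation and preliminaries}

\begin{Lemma}\label{lem_collinear}
Let $m\in\N$ and $0<\lambda<1$. Suppose that $|\U|\le1$ for all unit vectors $\U$, and that every segment in the unit sphere has Euclidean length less than $\lambda/2$. After passing to a subsequence of $\M$, we have $r_{i+1}\le\lambda r_i$ for all $i$, and every copy of $\M$ contains points $\z_0,\z_1,\dots,\z_m$ such that, for some unit vector $\U$,
\begin{equation}\label{eq_collinear}
|\z_i-\z_0-r_i\U|\le\lambda r_i\qquad(1\le i\le m).
\end{equation}
\end{Lemma}
\begin{proof}
By compactness, there is $\varepsilon>0$ such that $|\W-\W'|<\lambda/2$ whenever unit vectors $\W,\W'$ and a unit functional $f$ satisfy $f(\W)=1$ and $f(\W')\ge1-\varepsilon$. Pass to a subsequence in which $r_{i+1}\le\lambda r_i/2$ and the unit vectors $(\x_i-\x)/r_i$ are within $N$-distance $\varepsilon$ of each other. Then $\|\x_1-\x_i\|\le r_1-r_i+\varepsilon r_i$.

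Given a copy, put $\W_i=(\z_i-\y)/r_i$, and choose a unit functional with $f(\W_1)=1$. We have $r_1-r_if(\W_i)=f(\z_1-\z_i)\le r_1-r_i+\varepsilon r_i$, so $|\W_i-\W_1|<\lambda/2$. It remains to take $\U=\W_1$ and $\z_0=\z_{m+1}$, since $|\z_{m+1}-\y|\le\lambda r_m/2$.
\end{proof}

Next, we construct a substitute for $|\z|^2$ with bounded gradient. It needs only two pieces in every dimension.

\begin{Lemma}\label{lem_psi}
For every $n$ and $0<\delta<1$, there are $R>0$, a partition $\R^n=\Omega_1\cup\Omega_2$, a function $\psi:\R^n\to\R$, and vectors $\V(\z)$ with $|\V(\z)|\le R$, such that
\[
\big|\psi(\z+\h)-\psi(\z)-\langle\V(\z),\h\rangle-|\h|^2\big|\le\delta|\h|^2
\]
whenever $|\h|\le1$ and the points $\z$ and $\z+\h$ lie in the same part.
\end{Lemma}
\begin{proof}
Fix a smooth function $\rho\ge0$ supported in $[-1,1]^n$ with $\sum_{\kk\in\Z^n}\rho(\z-\kk)=1$. Consider one coordinate $a\in[n]$ and parameters $T\ge S>0$. Put $L=3^nS$ and $\beta(t)=\operatorname{dist}(t,L\Z)^2$. Assign the numbers $0,S,\dots,(3^n-1)S$ bijectively to the residue classes of $\Z^n$ modulo $3$, and let $t_\kk$ be the number assigned to $\kk$. Define
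\[
\psi_a(\z)=\sum_{\kk\in\Z^n}\rho(\z/T-\kk)\,\beta(z_a-t_\kk),
\]
where $z_a$ is the $a$-th coordinate of $\z$. This function is smooth outside the closed set $\Sigma_a$ formed by the \emph{plates}
\[
\{\z\in T\kk+[-T,T]^n:z_a=t_\kk+L/2+jL\},\qquad\kk\in\Z^n,\ j\in\Z.
\]
The plates have diameter at most $2T\sqrt n$, and any two are at distance at least $S$. Indeed, either their $a$-th coordinates differ by at least $S$, or their indices $\kk$ are distinct and congruent modulo $3$, in which case the cubes are at distance at least $T$. Where $\beta$ is smooth, we have $|\beta|\le L^2$, $|\beta'|\le L$ and $\beta''=2$. Hence, outside $\Sigma_a$, the gradient of $\psi_a$ is bounded, and its Hessian differs from that of $z_a^2$ by $O_n(L/T+L^2/T^2)$. Given $S$, we choose $T$ so large that this difference has operator norm at most $\delta/n$.

A \emph{$c$-component} of a set is a maximal subset in which any two points are joined by a finite chain with Euclidean steps of length at most $c$. We choose $S$ for $a=1,\dots,n$ in turn. Suppose that the $3$-components of $\Sigma_1\cup\dots\cup\Sigma_{a-1}$ have diameter at most $D$, and take $S>D+6$. Then each $3$-component of $\Sigma_1\cup\dots\cup\Sigma_a$ meets at most one of the new plates, so its diameter is at most $2T\sqrt n+2D+6$. In the end, the $3$-components of $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$ have uniformly bounded diameters.

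Let $\Omega_1$ be the set of points at Euclidean distance greater than $1$ from $\Sigma$. On $\Omega_1$, put $\psi=\sum_a\psi_a$ and $\V=\nabla\psi$. For $\z\in\Omega_1$ and $|\h|\le1$, the segment from $\z$ to $\z+\h$ misses $\Sigma$, so Taylor's formula gives the required estimate. The $1$-components of the complement $\Omega_2$ have uniformly bounded diameters. In each of them, fix a point $\pp$, and put $\psi(\z)=|\z-\pp|^2$ and $\V(\z)=2(\z-\pp)$. There the estimate holds with no error.
\end{proof}

A \emph{staircase} with \emph{step} $w\in\Z_H$ is a sequence $x^0,x^1,\dots,x^m\in\Z_H^m$ such that for each $j\in[m]$,
\[
x^j_i=x^0_i\ \text{ for }i<j,\qquad x^j_j=x^0_j+w.
\]
The later coordinates of $x^j$ are unrestricted. For $m=2$, these are the skew corners of Pratt~\cite{Pratt}. The case $k=2$ of the next lemma is essentially Beker's Behrend-type construction~\cite{Beker}. We iterate it, in the spirit of Rankin's construction for long progressions~\cite{Rankin}.

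\begin{Lemma}\label{lem_stair}
For every $k\in\N$ there are $m$ and $C$ with the following property. For every integer $A\ge3$, there are $H\ge A$ and a colouring of $\Z_H^m$ with at most $\exp(C(\log A)^{1/k})$ colours in which every monochromatic staircase has step $0$.
\end{Lemma}
\begin{proof}
For $k=1$, take $m=1$ and $H=A$, and colour all points differently. Suppose that $m$ and $C$ work for $k$. Given $A$, put
\[
d=\big\lceil(\log A)^{1/(k+1)}\big\rceil,\qquad L=2\lceil A^{1/d}\rceil,\qquad H=L^d,\qquad A'=dL^2.
\]
Then $H\ge A$ and $\log A'=O_k((\log A)^{k/(k+1)})$. Let $\gamma$ be the colouring of $\Z_{H'}^m$, $H'\ge A'$, that the induction hypothesis gives for $A'$. We apply it to integer vectors by reducing them modulo $H'$.

We colour $\Z_H^{m(m+1)}$, whose coordinates we index by the pairs $(p,q)$ with $1\le p\le m$ and $0\le q\le m$, in lexicographic order. Let $\xi_{pq}\in\{0,\dots,L-1\}^d$ be the vector of base-$L$ digits of the coordinate $(p,q)$. The colour of a point records which digits are less than $L/2$, together with
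\[
\gamma\big((\langle\xi_{p0},\xi_{pq}\rangle)_{q\in[m]}\big)\ \text{ for each }p\in[m],\qquad\text{and}\qquad\gamma\big((|\xi_{p0}|^2)_{p\in[m]}\big).
\]
This uses at most $2^{dm(m+1)}\exp((m+1)C(\log A')^{1/k})=\exp(O_k((\log A)^{1/(k+1)}))$ colours.

Consider a monochromatic staircase with points $x^0$ and $x^{pq}$, and step $w$. On passing from $x^0$ to $x^{pq}$, the vector $\xi_{pq}$ changes by an integer vector $\bb\in(-L/2,L/2)^d$ with $\sum_{i=0}^{d-1}b_iL^i\equiv w\pmod H$. This condition determines $\bb$, as one sees by comparing two solutions at the lowest position where they differ. So $\bb$ does not depend on $(p,q)$.

Fix $p$. The points $x^0,x^{p1},\dots,x^{pm}$ share the same vector $\xi_{p0}$, which we denote by $\theta_p$. Their images $(\langle\xi_{p0},\xi_{pq}\rangle)_{q\in[m]}$ form a $\gamma$-monochromatic staircase with step $\langle\theta_p,\bb\rangle$. Since $|\langle\theta_p,\bb\rangle|<H'$, we get $\langle\theta_p,\bb\rangle=0$. Consequently, $|\theta_p+\bb|^2-|\theta_p|^2=|\bb|^2$ for every $p$. Thus the images $(|\xi_{p0}|^2)_{p\in[m]}$ of $x^0,x^{10},\dots,x^{m0}$ form a $\gamma$-monochromatic staircase with step $|\bb|^2<H'$. Hence $\bb=\mathbf0$ and $w=0$.
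\end{proof}

\subsection{Proof of Theorem~\ref{th_strict}}

Take $\psi$ and $R$ from Lemma~\ref{lem_psi}, and let $\lambda\le1/4$. Suppose that $r_{i+1}\le\lambda r_i$ for all $i$, and that $\z_0,\dots,\z_m$ satisfy~\eqref{eq_collinear} with $|\U|\le3/4$. For $j\ge i$, define
\[
\Psi_{i,j}(\z)=\frac{r_i}{r_j}\,\psi\Big(\frac{\z}{r_i}\Big).
\]
Fix $i$ such that $\z_0/r_i,\dots,\z_m/r_i$ all lie in the same part, and put $\V_i=\V(\z_0/r_i)$. For $l\ge j\ge i$, write $\z_l-\z_0=r_l\U'$, so that $|\U'-\U|\le\lambda$ and $|\U'|\le1$. By Lemma~\ref{lem_psi},
\[
\Psi_{i,j}(\z_l)-\Psi_{i,j}(\z_0)=\frac{r_l}{r_j}\langle\V_i,\U'\rangle+(1+\theta)\frac{r_l^2}{r_ir_j}|\U'|^2\qquad\text{for some }|\theta|\le\delta.
\]
Therefore, up to an error of at most $E=\delta+(R+2)\lambda$,
\begin{equation}\label{eq_main}
\Psi_{i,j}(\z_l)-\Psi_{i,j}(\z_0)\approx
\begin{cases}
\langle\V_i,\U\rangle+|\U|^2&\text{if }l=j=i,\\
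\langle\V_i,\U\rangle&\text{if }l=j>i,\\
0&\text{if }l>j.
\end{cases}
\end{equation}
For fixed $n$, we can make $E$ as small as we wish by choosing first $\delta$ and then $\lambda$. These choices do not depend on $N$ or $\M$. By compactness, the assumption on segments in Lemma~\ref{lem_collinear} then holds for all norms close enough to any given strictly convex norm.

\vspace{2mm}
\noindent{\bf Part (b).} Arrange that $E<0.001$. After scaling, we may assume that $N$ is so close to $2|\cdot|$ that Lemma~\ref{lem_collinear} applies and $\big||\U|^2-1/4\big|<0.001$ for all unit vectors $\U$. Use that lemma with $m=2$. Colour $\z$ by the part containing $\z/r_1$ and the two residues
\[
\lfloor8\Psi_{1,1}(\z)\rfloor\bmod4,\qquad\lfloor10\Psi_{1,2}(\z)\rfloor\bmod5.
\]
There are $2\cdot4\cdot5=40$ colours. Suppose that $\z_0,\z_1,\z_2$ have the same colour, and put $t=2\langle\V_1,\U\rangle$. The increment of $2\Psi_{1,1}$ from $\z_0$ to $\z_1$ is within $1/4$ of an integer, and the increment of $2\Psi_{1,2}$ from $\z_0$ to $\z_2$ is within $1/5$ of an integer. By~\eqref{eq_main}, we get $\operatorname{dist}(t+1/2,\Z)<0.26$ and $\operatorname{dist}(t,\Z)<0.21$. This is impossible, since these two distances add up to $1/2$.

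\vspace{2mm}
\noindent{\bf Part (a).} Strictly convex norms are dense, because adding a small multiple of $|\cdot|$ to any norm makes it strictly convex. So it is enough to prove the bound in a neighbourhood of each strictly convex norm $N_0$. Put $A=16n$, and arrange that $AE<1/8$. By John's theorem, after a linear change of coordinates the unit vectors of $N_0$ satisfy $1/(3\sqrt n)\le|\U|\le1/3$. Let $N$ be so close to $N_0$ that Lemma~\ref{lem_collinear} applies and its unit vectors satisfy $1/(4\sqrt n)\le|\U|\le1/2$. Then $1\le A|\U|^2\le4n$.

Take $m$, $C$, $H\ge A$ and the colouring $\gamma$ from Lemma~\ref{lem_stair}. Use Lemma~\ref{lem_collinear} with $m(m+1)$ in place of $m$, and relabel the positive indices by the pairs $(p,q)$ with $1\le p\le m$ and $0\le q\le m$, in lexicographic order. Put
\[
X_{pq}=A\,\Psi_{(p,0),(p,q)},\qquad Y_{pq}=\lfloor X_{pq}\rfloor.
\]
The colour of $\z$ records the parts containing the points $\z/r_{p0}$, all the residues $\lfloor8X_{pq}(\z)\rfloor\bmod8$, and
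\[
\gamma\big((Y_{pq}(\z))_{q\in[m]}\big)\ \text{ for each }p\in[m],\qquad\text{and}\qquad\gamma\big((Y_{p0}(\z))_{p\in[m]}\big).
\]
The number of colours is at most $2^m8^{m(m+1)}\exp((m+1)C(\log16n)^{1/k})$, which has the required form.

Suppose that $\z_0$ and all $\z_{pq}$ have the same colour, and put $t_p=A\langle\V_{p0},\U\rangle$. The fractional parts of $X_{pq}$ at these points differ by less than $1/8$. Hence each increment of $Y_{pq}$ differs by less than $1/4$ from $A$ times the corresponding value in~\eqref{eq_main}. As the increments are integers, we obtain the following.
\begin{itemize}
\item If $l>(p,q)$, then $Y_{pq}(\z_l)=Y_{pq}(\z_0)$.
\item For $q\ge1$, the increment $Y_{pq}(\z_{pq})-Y_{pq}(\z_0)$ is the integer $w_p$ nearest to $t_p$, whatever $q$ is.
\item The increment $Y_{p0}(\z_{p0})-Y_{p0}(\z_0)$ equals $w_p+w$, where $w$ differs from $A|\U|^2$ by less than $1/2$. In particular, $w$ does not depend on $p$, and $1\le w\le4n<H$.
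\end{itemize}
For each $p$, the images $(Y_{pq})_{q\in[m]}$ of $\z_0,\z_{p1},\dots,\z_{pm}$ thus form a $\gamma$-monochromatic staircase with step $w_p$. So $H$ divides $w_p$. But then the images $(Y_{p0})_{p\in[m]}$ of $\z_0,\z_{10},\dots,\z_{m0}$ form a $\gamma$-monochromatic staircase whose step $w$ is non-zero modulo $H$. This contradiction completes the proof. \qed

\section{Concluding remarks, open problems}\label{sec5}

\noindent\textbf{Arbitrary norms.}
The natural common strengthening of Theorems~\ref{th_plane} and~\ref{th_semi} is that $\chi_\infty(N)\le n+1$ for every norm on $\R^n$. We have neither proved nor disproved it. Our results give this bound in the plane, for semialgebraic norms, and for all strictly convex norms once $n$ is large. By Corollary~\ref{cor_baton}, a counterexample would also need an infinite set that contains no baton.

\vspace{3mm}
\noindent\textbf{Strictly convex norms.}
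We do not know whether the bound in Theorem~\ref{th_strict}(a) can be replaced by an absolute constant. In our proof, the number of colours depends on the dimension only through the ratio between the largest and smallest Euclidean lengths of unit vectors.

\vspace{3mm}
\noindent\textbf{Polygonal norms.}
The largest value of $\chi_\infty(N)$ over polygonal norms on $\R^n$ is $n+1$. For $n\ge2$, the smallest value lies between $3$ and $40$, where the lower bound comes from any planar section. It would be interesting to find it exactly, and to find the first dimension in which it is less than $n+1$.

\vspace{3mm}
\noindent\textbf{Mixed norms.}
The proof of Theorem~\ref{th_mixed} shows that a directed cycle in $\Gamma(N)$ forces $\chi_\infty(N)=3$ regardless of the number of sides. Lemma~\ref{lem_walls}, however, needs a finite list. So one case remains in the plane: for norms with infinitely many sides and acyclic $\Gamma(N)$, we know only that $\chi_\infty(N)$ is $2$ or $3$.

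\end{document}
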